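\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\GSP}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\nrd}{\operatorname{nrd}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
\textbf{THE MINIMAL COVOLUME OF THE SIEGEL MODULAR GROUP:}\\
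\textbf{A SHORT PROOF BY COMPARISON WITH RANK ONE}\\[0.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.} We give a short proof of the theorem of D\v{z}ambi\'c, Holm and K\"ohl that, for $n\geqslant 2$, the lattices of least covolume in $\SP_{2n}(\R)$ are the conjugates of $\SP_{2n}(\Z)$. It uses no estimates for class numbers or regulators, no tables of discriminant bounds or of number fields, and no computer.
\end{quote}

\tableofcontents

\section{Introduction}

A discrete subgroup $\Gamma$ of a simple Lie group $G$ is called a lattice if its covolume $\mu(G/\Gamma)$ with respect to a Haar measure $\mu$ is finite. The basic example in $G=\SP_{2n}(\R)$ is the Siegel modular group $\Gamma_0=\SP_{2n}(\Z)$. Its covolume was found by Siegel \cite{siegel43}, and in the normalization used below it equals
\begin{equation}\label{psi}
\Psi(n)=\prod_{j=1}^n\frac{(2j-1)!}{(2\pi)^{2j}}\,\zeta(2j).
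\end{equation}
Kazhdan and Margulis \cite{km} showed that the covolumes of lattices in $G$ are bounded away from zero, and one can ask which lattices are the densest. For $n=1$ the answer is again due to Siegel \cite{siegel45}: the minimum is $\Psi(1)/7$, and it comes from the $(2,3,7)$ triangle group.

For $n\geqslant2$ all lattices are arithmetic by Margulis' theorem \cite{margulis}, so the question can be approached through Prasad's volume formula \cite{prasad} and the description of maximal arithmetic groups by Rohlfs \cite{rohlfs} and Borel--Prasad \cite{bp}. This approach was taken by Belolipetsky \cite{bel} and Belolipetsky--Emery \cite{be} for arithmetic lattices in $\SO(n,1)$, by Emery--Kim \cite{ek} for $\SP(n,1)$, and by Thilmany \cite{thilmany} for $\SL_n(\R)$. The symplectic case was settled by D\v{z}ambi\'c, Holm and K\"ohl.

\begin{theorem}[\cite{dhk}]\label{main}
Let $n\geqslant2$. Every lattice $\Gamma\subseteq\SP_{2n}(\R)$ has covolume at least $\Psi(n)$. Equality holds if and only if $\Gamma=g^{-1}\SP_{2n}(\Z)g$ for some $g\in\SP_{2n}(\R)$.
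\end{theorem}

Most of the work in \cite{dhk} goes into showing that a lattice of minimal covolume is defined over $\Q$. The class number of its field of definition is bounded by means of the Brauer--Siegel inequality and Zimmert's regulator estimate. Odlyzko's discriminant bounds are then optimized by computer, separately for $n\geqslant4$, $n=3$ and $n=2$. The surviving fields, of degree up to five, are taken from a database and excluded using their class numbers, units and zeta values. In this paper all of these steps are replaced by one inequality in rank one, which comes from Siegel's theorem for $n=1$ and from the list of finite rotation groups.

\subsection{Outline of the proof}

A maximal lattice $\Gamma$ is defined over a totally real field $K$. The volume formula and a standard index estimate give
\[
\frac{\mu(\SP_{2n}(\R)/\Gamma)}{\Psi(n)}\;\geqslant\;\frac{r_1}{s}\cdot r_2\cdots r_n\cdot(\text{local factors}).
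\]
Here $r_j=2^{1-[K:\Q]}|\zeta_K(1-2j)/\zeta(1-2j)|$, and $s$ is the order of a group of square classes of $K$. It is through $s$ that the class group and the units enter.

We never estimate $s$ by itself. The quotient $r_1/s$ does not depend on $n$, and we show that $r_1/(24s)$ is at least the covolume of a discrete subgroup of $\SL_2(\R)$ or of $\SU(2)$. It therefore cannot be very small (Proposition \ref{rankone}). This fact is used twice. It removes $s$ from the problem, and since $s\geqslant1$ it also forces the discriminant of $K$ to be large. As a result, the single factor $r_2$ outweighs $r_1/s$ for every field other than $\Q$ and $\Q(\sqrt5)$, and the factors $r_3,r_4,\dots$ only help. This is done in Section \ref{global}. In Section \ref{local} we bound the local factors for all parahoric subgroups at once and deal with the two remaining fields.

The general framework is that of \cite{bp,thilmany,dhk}. Lemma \ref{index} is a case of the index bound of Rohlfs and Borel--Prasad, for which we include a direct proof, and the local factors of special parahorics are computed in \cite[Lemma 4.1]{ek}. The orbit count in Proposition \ref{rankone} is a variant of Borel's computation of the covolumes of maximal arithmetic Fuchsian groups \cite{borel}, and of the fact that Eichler's mass is shared equally among narrow ideal classes (see \cite[Sect.~5]{kn}). The closing parity argument for $\Q(\sqrt5)$ has a counterpart in \cite{dhk}. What appears to be new is the use of rank one to eliminate the class number and to bound the discriminant in higher rank.

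\subsection{Notation}

\begin{itemize}
\item $K$ is a totally real number field of degree $d$ and discriminant $D$, with Dedekind zeta function $\zeta_K$ and ring of finite adeles $\A_f$.
\item $v_0$ is a distinguished real place of $K$. For a finite place $v$, the valuation ring of $K_v$ is $\oo_v$, and its residue field has $q_v$ elements.
\item $\G$ is a simply connected, absolutely almost simple $K$-group of type $C_n$, and $\overline\G=\G/\{\pm1\}$ is its adjoint group.
\item For a real place $v$, the Haar measure $\mu$ on $\G(K_v)$ is the one used in \cite{prasad}. It comes from an invariant form of top degree that gives volume $1$ to the compact real form.
\end{itemize}

\section{Preliminaries}

\subsection{Totally real fields}\label{fields}

For $j\geqslant1$ put
\begin{equation}\label{aj}
c_j=\frac{(2j-1)!}{(2\pi)^{2j}},\qquad a_j(K)=D^{2j-1/2}\,c_j^{\,d}\,\zeta_K(2j),\qquad r_j=\frac{a_j(K)}{a_j(\Q)}.
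\end{equation}
Thus $a_1(\Q)=1/24$, $a_2(\Q)=1/240$ and $\Psi(n)=a_1(\Q)\cdots a_n(\Q)$. We shall use only the trivial bounds $1<\zeta_K(2j)\leqslant\zeta(2j)^d$.

Let $S\subseteq K^\times/K^{\times2}$ be the group of square classes that are totally positive and have even valuation at every finite place, and let $s=\#S$. This number is finite, because the class group is finite and the unit group is finitely generated. For $K=\Q$ we have $s=1$.

We need two facts on quaternion algebras over $K$ \cite[Sect.~14.6, 14.7]{voight}. They are classified by their sets of ramified places, which are exactly the finite sets of even cardinality. Moreover, by the Hasse--Schilling theorem, every totally positive element of $K$ is a reduced norm from any given quaternion algebra.

Finally, we record an elementary property of Euler's function.

\begin{lemma}\label{euler}
If $N>30$, then $\varphi(N)^2\geqslant2N$ and $\varphi(N)>8$.
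\end{lemma}

\begin{proof}
The multiplicative function $\varphi(N)^2/N$ equals $2^{k-2}$ at $2^k$. It exceeds $1$ at $3$ and $5$, and is at least $4$ at all other odd prime powers. Hence it is at least $2$ whenever $N\nmid60$, and the same is true for $N=60$. The second inequality follows from the first if $N>32$, and is clear for $N=31,32$.
\end{proof}

\subsection{Groups of type $C_n$ and maximal lattices}\label{groups}

The group $\G$ is the unitary group of a hermitian form over a quaternion $K$-algebra $B$. It is isomorphic to $\SP_{2n}$ over $K$, or over a completion $K_v$, if and only if $B$ splits over that field (see \cite[Sect.~2.3]{pr} and \cite[Sect.~2]{ek}).

For every field $F\supseteq K$, Galois cohomology gives an exact sequence
\begin{equation}\label{delta}
\G(F)\longrightarrow\overline\G(F)\overset{\delta}{\longrightarrow}F^\times/F^{\times2},
\end{equation}
compatible with extension of $F$. If $\G=\SP_{2n}$ over $F$, then $\overline\G(F)=\GSP_{2n}(F)/F^\times$ is the group of all $F$-automorphisms of $\G$, and $\delta$ is the similitude factor modulo squares.

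For parahoric subgroups we refer to \cite{tits}. A parahoric $P_v\subseteq\G(K_v)$ is \emph{hyperspecial} precisely when some $K_v$-isomorphism $\G\simeq\SP_{2n}$ carries it to $\SP_{2n}(\oo_v)$. Since the latter group is transitive on the primitive vectors of $\oo_v^{2n}$,
\begin{equation}\label{homothety}
\text{the $\oo_v$-lattices in $K_v^{2n}$ stable under $\SP_{2n}(\oo_v)$ are the multiples of $\oo_v^{2n}$.}
\end{equation}
A family $(P_v)_{v<\infty}$ of parahorics is \emph{coherent} if $P=\prod_vP_v$ is a compact open subgroup of $\G(\A_f)$. In that case the set $\TT$ of finite places at which $P_v$ is not hyperspecial is finite.

The next statement combines the arithmeticity theorem \cite[Ch.~IX]{margulis} with \cite[Prop.~1.2 and 1.4]{bp}.

\begin{theorem}\label{structure}
Let $n\geqslant2$ and let $\Gamma\subseteq\SP_{2n}(\R)$ be a maximal lattice. Then there are $K$, $v_0$ and $\G$ as above, an identification of $\G$ with $\SP_{2n}$ over $K_{v_0}=\R$, and a coherent family $(P_v)$, with the following properties.
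\begin{itemize}
\item[(a)] $\G(K_v)$ is compact for every real place $v\neq v_0$.
\item[(b)] The image of $\Gamma$ in $\overline\G(K_{v_0})$ lies in $\overline\G(K)$.
\item[(c)] The group $\Lambda=\Gamma\cap\G(K)$ equals $\G(K)\cap P$, and its closure in $\G(K_v)$ is $P_v$.
\end{itemize}
\end{theorem}

\subsection{The volume formula}

Write $|Y|'$ for the largest divisor prime to $q_v$ of the order of a finite group $Y$. Let $M_v$ be the reductive quotient of the special fibre of $P_v$, and put
\begin{equation}\label{eprime}
e'(P_v)=\frac{|\SP_{2n}(\F_{q_v})|'}{|M_v(\F_{q_v})|'}.
\end{equation}
This is the usual local factor, as in \cite[Sect.~4.4]{ek}, because $M_v$ has absolute rank $n$ and hence $\#M_v(\F_{q_v})=q_v^{(\dim M_v-n)/2}|M_v(\F_{q_v})|'$. It equals $1$ for $v\notin\TT$.

\begin{theorem}[Prasad]\label{volume}
Let $n\geqslant1$, suppose that $\G(K_v)$ is compact for all real $v\neq v_0$, and let $(P_v)$ be a coherent family. Then
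\[
\sum_{g\in\G(K)\backslash\G(\A_f)/P}\mu\bigl(\G(K_{v_0})/(\G(K)\cap gPg^{-1})\bigr)=\prod_{j=1}^na_j(K)\prod_{v\in\TT}e'(P_v).
\]
\end{theorem}

If $\G(K_{v_0})$ is not compact, the sum has a single term by strong approximation, and this is \cite[Thm.~3.7]{prasad} with Tamagawa number $1$ \cite{kottwitz}. The formula \eqref{psi} is a special case. For compact $\G(K_{v_0})$ see \cite[Sect.~2]{ghy}. We need the compact case only for $n=1$ and $\TT=\emptyset$, where it is Eichler's mass formula for the norm one group.

\section{Global Estimates for the Covolume}\label{global}

\subsection{The index of $\Lambda$}

\begin{lemma}\label{index}
In the situation of Theorem \ref{structure} we have $[\Gamma:\Lambda]\leqslant2^{\#\TT}s$. Consequently,
\begin{equation}\label{ratio}
\frac{\mu(\SP_{2n}(\R)/\Gamma)}{\Psi(n)}\;\geqslant\;\frac{r_1r_2\cdots r_n}{s}\prod_{v\in\TT}\frac{e'(P_v)}{2}.
\end{equation}
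\end{lemma}

\begin{proof}
By (b), the map $\delta$ induces a homomorphism $\Gamma\to K^\times/K^{\times2}$. Its kernel is $\Lambda$, by \eqref{delta} and because $-1\in\G(K)$. Let $\gamma\in\Gamma$. The class $\delta(\gamma)$ is positive at $v_0$, since $\gamma\in\G(K_{v_0})$. It is also positive at every other real place $v$, since there $\overline\G(K_v)$ is compact and connected, and is therefore the image of $\G(K_v)$.

Now let $v\notin\TT$ be finite. Identify $P_v$ with $\SP_{2n}(\oo_v)$ and represent $\gamma$ by $g\in\GSP_{2n}(K_v)$. As $\gamma$ normalizes $\Lambda$, the element $g$ normalizes $P_v$. By \eqref{homothety}, $g\oo_v^{2n}=t\oo_v^{2n}$ for some $t\in K_v^\times$, so the similitude factor of $g$ lies in $t^2\oo_v^\times$. Thus $\delta(\gamma)$ has even valuation at $v$.

Taking valuations modulo $2$ at the places of $\TT$ therefore maps $\delta(\Gamma)$ to $(\Z/2\Z)^{\TT}$ with kernel contained in $S$. This proves the first claim, and \eqref{ratio} follows from Theorem \ref{volume}.
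\end{proof}

\subsection{The comparison with rank one}

For the rest of Section \ref{global}, $K$ is any totally real field of degree $d\geqslant2$. Define
\[
w_2=5,\qquad w_3=7,\qquad w_d=5\cdot(5/3)^{d-4}\quad(d\geqslant4).
\]

\begin{prop}\label{rankone}
We have $r_1/s\geqslant1/w_d$.
\end{prop}

\begin{proof}
Let $A$ be the quaternion $K$-algebra that is ramified at all real places if $d$ is even, at all real places except $v_0$ if $d$ is odd, and at no finite place. Let $\Hh$ be its norm one group, which has type $C_1$. Then $L=\Hh(K_{v_0})$ is $\SU(2)$ for even $d$ and $\SL_2(\R)$ for odd $d$.

Fix a maximal order $\OO\subseteq A$, and let $X$ be its orbit under conjugation by $\Hh(\A_f)$. The stabilizer of $\OO$ in $\Hh(\A_f)$ is a product of hyperspecial subgroups $\SL_2(\oo_v)$. Writing $\Hh(K)_x$ for the stabilizer of $x\in X$ in $\Hh(K)$, we obtain from Theorem \ref{volume} that
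\begin{equation}\label{mass}
\sum_{x\in\Hh(K)\backslash X}\mu\bigl(L/\Hh(K)_x\bigr)=a_1(K)=\frac{r_1}{24}.
\end{equation}

We enlarge $\Hh(K)$ to the group
\[
E=\bigl\{\pm b/\sqrt{\nrd b}\;:\;b\in A^\times,\ (\nrd b)K^{\times2}\in S\bigr\}\subseteq L,
\]
where the square root is taken in $K_{v_0}$. An element of $E$ determines $b$ up to $K^\times$, so the class of $\nrd b$ defines a homomorphism $E\to S$. It has kernel $\Hh(K)$, and it is onto by the Hasse--Schilling theorem. Hence $[E:\Hh(K)]=s$.

The group $E$ acts on $X$ by conjugation. Indeed, let $\OO'\in X$ and let $b$ be as above. At each finite place $v$ the valuation of $\nrd b$ is even, so $b\in\Hh(K_v)\,K_v^\times\,(\OO'_v)^\times$, and $b\in(\OO'_v)^\times$ for almost all $v$. Thus $b\OO'b^{-1}\in X$.

Let $\Delta$ be the stabilizer of $\OO$ in $E$. It contains $\Hh(K)_\OO$ with finite index $m$, so it is a lattice in $L$, and $-1\in\Delta$. The $E$-orbit of $\OO$ splits into $[E:\Hh(K)\Delta]=s/m$ orbits of the normal subgroup $\Hh(K)$. Their stabilizers are conjugate in $L$, so each of these orbits contributes $\mu(L/\Hh(K)_\OO)=m\,\mu(L/\Delta)$ to \eqref{mass}. Therefore
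\[
\frac{r_1}{24}\;\geqslant\;s\,\mu(L/\Delta),
\]
and it remains to show that $\mu(L/\Delta)\geqslant1/(24w_d)$.

\emph{Odd degree.} By Siegel's theorem \cite{siegel45}, the quotient of the hyperbolic plane by a Fuchsian group has area at least $\pi/21$. The group $\SL_2(\Z)$ gives area $\pi/3$ and has covolume $1/24$. Hence $\mu(L/\Delta)\geqslant1/(24\cdot7)$, and $7\leqslant w_d$.

\emph{Even degree.} Now $\Delta$ is finite and $\mu(L/\Delta)=1/\#\Delta$. If $\#\Delta\leqslant120$, we are done, as $w_d\geqslant5$. Otherwise the rotation group $\Delta/\{\pm1\}\subseteq\SO(3)$ has more than $60$ elements, so it is cyclic or dihedral. It then contains a rotation through $2\pi/N$ with $N>30$ and $\#\Delta\leqslant4N$. This rotation acts $K$-linearly on the pure quaternions of $A$, so its trace $1+2\cos(2\pi/N)$ lies in $K$. Thus $\varphi(N)\leqslant2d$. Lemma \ref{euler} gives $d\geqslant6$ and $N\leqslant2d^2$. For $d\geqslant6$ we have $d^2\leqslant3w_d$, and so $\#\Delta\leqslant8d^2\leqslant24w_d$.
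\end{proof}

\noindent\textit{Remark.} Equality holds for $K=\Q(\sqrt5)$ and for $K=\Q(\cos\frac{2\pi}{7})$. In these cases $\Delta/\{\pm1\}$ is the triangle group $(2,3,5)$ or $(2,3,7)$, respectively. We will not need this.

\subsection{The discriminant and the higher factors}

Recall that a real quadratic field other than $\Q(\sqrt5)$ has $D\geqslant8$. In higher degree the following bounds are enough for us.

\begin{lemma}\label{disc}
If $d=3$, then $D>45$. If $d\geqslant4$, then $\sqrt D>14\cdot(12/5)^{d-4}$.
\end{lemma}

\begin{proof}
Since $\zeta_K(2)\leqslant\zeta(2)^d$, we have $r_1\leqslant24^{1-d}D^{3/2}$. Proposition \ref{rankone} gives $r_1\geqslant1/w_d$. For $d\geqslant4$ it follows that
\[
D^{3/2}\geqslant\frac{24^{d-1}}{w_d}=\frac{24^3}{5}\Bigl(\frac{72}{5}\Bigr)^{d-4}>14^3\Bigl(\frac{12}{5}\Bigr)^{3(d-4)}.
\]

For $d=3$ one could quote the classical bound $D\geqslant49$, but Hunter's method \cite{hunter} gives what we need at once. Embed the ring of integers of $K$ in $\R^3$ and project it orthogonally to the plane $x_1+x_2+x_3=0$. The image is a plane lattice of covolume $\sqrt{D/3}$, so it has a nonzero vector of squared length $t\leqslant\frac{2}{\sqrt3}\sqrt{D/3}=\frac23\sqrt D$. This vector comes from an integer $\alpha$ that generates $K$. Its coordinates are the roots of a polynomial $x^3-\frac t2x-c$ with $c\in\R$, and they have the same differences as the conjugates of $\alpha$. Hence
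\[
D\leqslant\operatorname{disc}(\alpha)=\tfrac12t^3-27c^2\leqslant\tfrac4{27}D^{3/2},
\]
that is, $D\geqslant(27/4)^2>45$.
\end{proof}

\begin{prop}\label{globalbound}
Let $n\geqslant2$ and $K\neq\Q$. Then
\[
\frac{r_1r_2\cdots r_n}{s}>
\begin{cases}
1/6&\text{if }K=\Q(\sqrt5),\\
1&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Put $u_j=D^{2j-1/2}c_j^{\,d}/a_j(\Q)$, so that $r_j>u_j$. As $1/c_2=8\pi^4/3<260$, we have
\[
u_2>240\,D^{7/2}\,260^{-d}.
\]
Inserting the bounds for $D$, we find:
\[
\begin{array}{ll}
d=2,\ D=5:&u_2>240\cdot5^{7/2}/260^2>0.99,\\[0.3em]
d=2,\ D\geqslant8:&u_2>240\cdot8^{7/2}/260^2>5=w_2,\\[0.3em]
d=3:&u_2>240\cdot45^{7/2}/260^3>7=w_3,\\[0.3em]
d\geqslant4:&u_2>\dfrac{240\cdot14^7}{260^4}\Bigl(\dfrac{(12/5)^7}{260}\Bigr)^{d-4}>5\cdot(5/3)^{d-4}=w_d.
\end{array}
\]
(The four numerical constants are $0.992\ldots$, $5.14\ldots$, $8.34\ldots$ and $5.53\ldots$, and $(12/5)^7/260=1.76\ldots$.) By Proposition \ref{rankone}, this proves the claim for $n=2$.

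In all cases $D\geqslant2^{d-1}$. Hence, for $j\geqslant2$,
\[
\frac{u_{j+1}}{u_j}=D^2\Bigl(\frac{2j(2j+1)}{4\pi^2}\Bigr)^{d-1}\frac{\zeta(2j)}{\zeta(2j+2)}>D^2\,2^{1-d}\geqslant2.
\]
So $r_j>u_j>1$ for all $j\geqslant3$, and the claim holds for every $n\geqslant2$.
\end{proof}

\section{Local Estimates and Conclusion of the Proof}\label{local}

\subsection{The parahoric factors}

\begin{lemma}\label{localbound}
Let $n\geqslant2$. If $P_v$ is not hyperspecial, then $e'(P_v)\geqslant3$. If $\G$ does not split over $K_v$, then $e'(P_v)\geqslant q_v^2-1$.
\end{lemma}

\begin{proof}
Write $q=q_v$. Suppose that $P_v$ is properly contained in a maximal parahoric $\widetilde P_v$. Then $P_v$ is the preimage of a proper parabolic subgroup, with Levi factor $M_v$, of the reductive quotient of $\widetilde P_v$. The index $[\widetilde P_v:P_v]$ is prime to $q$, and \eqref{eprime} gives $e'(P_v)=[\widetilde P_v:P_v]\,e'(\widetilde P_v)$. This index is at least $3$, because a parabolic subgroup is its own normalizer. It therefore suffices to treat maximal $P_v$.

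For these, $M_v$ is read off from the local Dynkin diagrams $C_n$ and ${}^2C_n$ in \cite[Sect.~3.5 and 4]{tits}. We use the orders
\[
|\SP_{2m}(\F_q)|'=\prod_{i=1}^m(q^{2i}-1),\qquad|\mathrm U_m(\F_q)|'=\prod_{i=1}^m\bigl(q^i-(-1)^i\bigr),
\]
and write $\binom nk_{q^2}$ for the number of $k$-dimensional subspaces of $\F_{q^2}^{\,n}$.

If $\G$ splits over $K_v$, then $M_v$ is isogenous to $\SP_{2k}\times\SP_{2n-2k}$ for some $0\leqslant k\leqslant n$, and $P_v$ is hyperspecial for $k=0$ and $k=n$. For the other values of $k$,
\[
e'(P_v)=\binom nk_{q^2}\geqslant q^2+1.
\]
If $\G$ does not split over $K_v$, then $M_v(\F_q)$ has the same order as $\SP_{2k}(\F_{q^2})\times\mathrm U_{n-2k}(\F_q)$ for some $0\leqslant k\leqslant n/2$. Thus
\[
e'(P_v)=\binom n{2k}_{q^2}\;\prod_{i=1}^k(q^{4i-2}-1)\prod_{i=1}^{n-2k}\bigl(q^i+(-1)^i\bigr).
\]
All factors are positive integers. One of them is $q^2-1$ if $k\geqslant1$, and one of them is $q^2+1$ if $k=0$. So $e'(P_v)\geqslant q^2-1\geqslant3$.
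\end{proof}

\subsection{Determination of the lattice}

\begin{proof}[Proof of Theorem \ref{main}]
Since covolumes are bounded away from zero, every lattice lies in a maximal one. It is therefore enough to prove that a maximal lattice $\Gamma$ of covolume at most $\Psi(n)$ is conjugate to $\Gamma_0$ in $\SP_{2n}(\R)$. Choose $K$, $\G$ and $(P_v)$ as in Theorem \ref{structure}. By \eqref{ratio},
\begin{equation}\label{final}
\frac{r_1r_2\cdots r_n}{s}\prod_{v\in\TT}\frac{e'(P_v)}{2}\leqslant1,
\end{equation}
and by Lemma \ref{localbound} each factor $e'(P_v)/2$ is at least $3/2$. Proposition \ref{globalbound} now shows that $K$ is $\Q$ or $\Q(\sqrt5)$.

Suppose that $K=\Q(\sqrt5)$. The quaternion algebra $B$ of $\G$ is ramified at exactly one of the two real places, and hence also at some finite place $v$. Since $2$ and $3$ are inert in $K$, we have $q_v\geqslant4$, so $e'(P_v)\geqslant15$. The left-hand side of \eqref{final} then exceeds $\frac16\cdot\frac{15}2>1$, a contradiction.

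Thus $K=\Q$, and $s=r_1=\dots=r_n=1$. Now \eqref{final} forces $\TT=\emptyset$, and Lemma \ref{index} gives $\Gamma=\Lambda$. The algebra $B$ splits at every place, so $\G$ is the symplectic group of a rational symplectic space $(V,\omega)$.

The compact group $P$ stabilizes the adelic completion of some $\Z$-lattice $Y\subseteq V$, and then also that of the dual lattice $Y^\vee$. By \eqref{homothety}, $Y$ and $Y^\vee$ are proportional at every prime. Hence $Y^\vee=tY$ for some $t\in\Q^\times$. In other words, $\Gamma$ stabilizes a $\Z$-lattice on which $t\omega$ is unimodular.

The identification of $\G(\R)$ with $\SP_{2n}(\R)$ is induced by a similitude $V\otimes\R\to\R^{2n}$. Transport $Y$ by this map and rescale it by a positive real number. We obtain a $\Gamma$-stable $\Z$-lattice in $\R^{2n}$ on which the standard symplectic form or its negative is unimodular, and the sign plays no role in this property. Such a $\Z$-lattice has a symplectic basis, so it equals $g^{-1}\Z^{2n}$ for some $g\in\SP_{2n}(\R)$. Hence $\Gamma\subseteq g^{-1}\SP_{2n}(\Z)g$, and equality holds because $\Gamma$ is maximal.
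\end{proof}

\end{document}
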